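\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\title{On Henselian Approximation and Weak Proregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Primary: 13B40; Secondary: 13J15, 13B35, 13D03, 14B12.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\ot}{\otimes}
\newcommand{\otl}{\otimes^{\mathrm{L}}}
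\newcommand{\K}{\mathrm{K}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\wh}{\widehat}
\newcommand{\Spec}{\opn{Spec}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\Coker}{\opn{Coker}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\begin{abstract}
Elkik's approximation theorem concerns equations over a noetherian henselian
pair $(A, \fa)$ that are smooth away from $\fa$. It says that an approximate
solution is close to a true one. We determine the extent of this theorem beyond
noetherian rings: for a finitely generated ideal $\fa$ in any commutative ring,
approximation holds, uniformly in the coefficients of the equations, if and only
if the pair is henselian and $\fa$ is {\em weakly proregular}. This follows from
a Hensel lemma for Koszul algebras, valid for all henselian pairs with finitely
generated ideal, and also for algebraic stacks. We deduce invariance theorems
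for modules, torsors and Brauer groups. These results extend those of Elkik,
Gabber--Ramero and Bouthier--\v{C}esnavi\v{c}ius, and account for the
counterexamples of Nakazato.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Consider a commutative ring $A$, not necessarily noetherian, and the ideal $\fa$
generated by a sequence $\ba = (a_1, \ldots, a_r)$ of elements of $A$. When the
pair $(A, \fa)$ is henselian, a solution modulo $\fa$ of a smooth system of
equations lifts to a solution in $A$. Many systems of interest are smooth only
over the open set $\Spec A - \mathrm{V}(\fa)$. For these, Elkik \cite{El} proved
in 1973 that {\em if $A$ is noetherian}, then a solution modulo a high power of
$\fa$ is $\fa$-adically close to a solution in $A$.

The problem of removing the noetherian hypothesis is as old as the theorem.
Elkik indicated how to treat certain principal ideals, and this case was
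developed by Gabber--Ramero \cite[Section 5.4]{GR} and by
Bouthier--\v{C}esnavi\v{c}ius \cite[Section 2.2]{BC}. Nakazato \cite{Na} showed
that some hypothesis is needed, and observed that the ideals in his
counterexamples are not weakly proregular. For ideals with several generators,
the best positive result that we know is in \cite{BC}. It treats the generators
one after another, and requires bounded torsion at every stage. As far as we
know, it has remained open which pairs satisfy the theorem, and in particular
whether weak proregularity is enough. Remark \ref{rem:history} has more details.

We answer this as follows. Put $\La := \Z[t_1, \ldots, t_r]$ and
$\ft := (t_1, \ldots, t_r)$, and make $A$ into a $\La$-algebra by
$t_i \mapsto a_i$. A homomorphism of $\La$-algebras $C \to D$ is {\em smooth
outside $\ft$} if $C[t_i^{-1}] \to D[t_i^{-1}]$ is smooth for every $i$. One
should think of $D$ as a system of equations, and of a homomorphism $C \to A$ as
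a choice of its coefficients. Weak proregularity is a condition on the Koszul
homology of the powers of $\ba$, recalled in Definition \ref{dfn:wpr}. It holds
automatically in noetherian rings.

\begin{thm}[Approximation] \label{thm:A}
The following conditions on $(A, \fa)$ are equivalent\textup{:}
\begin{enumerate}
\rmitem{i} The pair $(A, \fa)$ is henselian, and $\fa$ is weakly proregular.

\rmitem{ii} Let $C \to D$ be a homomorphism of finitely generated $\La$-algebras
that is smooth outside $\ft$, and let $m \geq 1$. Then there is $n \geq m$ such
that, for every $\La$-algebra homomorphism $C \to A$, every $C$-algebra
homomorphism $D \to A / \fa^n$ agrees modulo $\fa^m$ with a $C$-algebra
homomorphism $D \to A$.
\end{enumerate}
\end{thm}

The proof is in Section \ref{sec:approx} (Theorem \ref{thm:approx}), where the
result is also stated in terms of equations.

Behind Theorem \ref{thm:A} is a statement that needs no weak proregularity. Let
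\[ \K_n(A) := A \otl_{\La} \La / (t_1^n, \ldots, t_r^n) . \]
This is the Koszul complex of $(a_1^n, \ldots, a_r^n)$, viewed as an animated
(that is, simplicial commutative) ring. It turns out to be the right substitute
for $A / \fa^n$.

\begin{thm}[Hensel Lemma] \label{thm:B}
Let $C$ be a finitely generated $\La$-algebra, and let $X$ be an algebraic stack
of finite type over $C$, with quasi-affine diagonal, that is smooth over
$\Spec C - \mathrm{V}(\ft)$. There is an integer $c \geq 1$ with this property.
If $A$ is any $C$-algebra that is henselian along $\ft A$, and $n > 2c$, then
every point of $X(\K_n(A))$ has the same image in $X(\K_{n-c}(A))$ as some point
of $X(A)$.
\end{thm}

Points are taken up to equivalence. The affine case is Theorem \ref{thm:hensel},
and the general case is Theorem \ref{thm:stack}.

For the applications, write $U(A) := \Spec A - \mathrm{V}(\fa)$. We call a
homomorphism $A \to A'$ a {\em Koszul equivalence} if $\K_1(A) \to \K_1(A')$ is
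a quasi-isomorphism. The completion $A \to \wh{A}$ at a weakly proregular ideal
is an example.

\begin{thm} \label{thm:C}
Let $A \to A'$ be a Koszul equivalence, and assume that $(A, \fa)$ and
$(A', \fa A')$ are henselian.
\begin{enumerate}
\item Base change is a bijection from the isomorphism classes of finitely
presented $A$-modules that are locally free of rank $d$ on $U(A)$, to the
corresponding set for $A'$.

\item Let $G \subset \GL_{d, U(A)}$ be a smooth closed subgroup scheme such that
$\GL_d / G$ is a quasi-affine scheme. Then
$\mathrm{H}^1(U(A), G) \to \mathrm{H}^1(U(A'), G)$ is bijective.
\end{enumerate}
\end{thm}

See Theorems \ref{thm:modules} and \ref{thm:torsors}. It follows that $U(A)$ and
$U(A')$ have the same Picard and Brauer groups. Example \ref{exa:pic} shows that
this can fail for the completion at an ideal that is not weakly proregular.

The proof of Theorem \ref{thm:B} is a Newton iteration. In the classical proof,
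the Artin--Rees lemma limits the loss of precision at each step. Weak
proregularity cannot take over this role directly, because it comes with no rate,
and the loss might exceed the quadratic gain. On the Koszul algebras, however,
the loss is a constant that depends only on the equations. So we run the whole
iteration there, and invoke the weak proregularity of $\fa$ just once, to get it
started.

\section{Preliminaries on Animated Rings} \label{sec:prelim}

This section collects the deformation theory that we need. All rings are
commutative. The words ``ring'' and ``algebra'' refer to ordinary ones, unless
preceded by ``animated''. We index complexes homologically. General references
are \cite[Chapters II--III]{Il}, \cite[Section 3]{Lu} and
\cite[Section 5.1]{CS}.

We fix $r \geq 1$ and the ring $\La = \Z[t_1, \ldots, t_r]$. A $\La$-algebra $A$
is called {\em henselian} if the pair $(A, \ft A)$ is henselian.

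\begin{dfn}
\begin{enumerate}
\item An animated $\La$-algebra $C$ is {\em of finite type} if $\pi_0(C)$ is a
finitely generated ring, and each $\pi_i(C)$ is a finitely generated
$\pi_0(C)$-module.

\item A morphism $C \to D$ of animated $\La$-algebras is {\em smooth outside
$\ft$} if, for every $i$, the morphism $C[t_i^{-1}] \to D[t_i^{-1}]$ is a smooth
homomorphism of ordinary rings.
\end{enumerate}
\end{dfn}

Let $C \to D$ be a morphism between animated $\La$-algebras of finite type. (In
our applications $D$ is always ordinary, and so is $C$, except in Lemma
\ref{lem:nearby}.) For an animated $C$-algebra $R$ we write
\begin{equation} \label{eqn:X}
X(R) := \pi_0 \opn{Map}_C(D, R) .
\end{equation}
When $R$ is ordinary, this is the set of $\pi_0(C)$-algebra homomorphisms
$\pi_0(D) \to R$.

By the derived Hilbert basis theorem, $D$ is almost of finite presentation over
$C$. This has two standard consequences; see \cite[Sections 3.1--3.2]{Lu}.

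\begin{prop} \label{prop:finite}
\begin{enumerate}
\item The functor $X$ commutes with filtered colimits of $r$-truncated animated
$C$-algebras.

\item The complex $\pi_0(D) \otl_D \LL_{D/C}$ is represented by a complex
$\cdots \to F_1 \to F_0$ of finite free $\pi_0(D)$-modules.
\end{enumerate}
\end{prop}

Let $t$ be one of the variables $t_i$. For an animated $C$-algebra $R$ and
$n \geq 1$, put $R_n := R \otl_{\Z[t]} \Z[t] / (t^n)$.

\begin{lem} \label{lem:obstruction}
To each morphism of animated $C$-algebras $\xi : D \to R_n$ one can attach a
class $o(\xi) \in \Ext^1_D(\LL_{D/C}, R_n)$, such that\textup{:}
\begin{enumerate}
\item If $o(\xi) = 0$, then $\xi$ lifts to $R_{2n}$.

\item If $m \leq n$ and $p : R_n \to R_m$ is the projection, then
$o(p \circ \xi) = t^{n-m} \cdot p_*(o(\xi))$.
\end{enumerate}
\end{lem}

\begin{proof}
The cotangent complex of $\Z[t] / (t^n)$ over $\Z[t]$ is
$\bigl( (t^n) / (t^{2n}) \bigr)[1]$, and the square-zero extension classified by
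its identity map is $\Z[t] / (t^{2n})$. By base change, and using the generator
$t^n$, we get $\LL_{R_n / R} \cong R_n[1]$. We also see that $R_{2n} \to R_n$ is
the square-zero extension of $C$-algebras classified by
$\LL_{R_n / C} \to \LL_{R_n / R}$. Define $o(\xi)$ to be the composite
\[ \LL_{D/C} \to \LL_{R_n / C} \to \LL_{R_n / R} \cong R_n[1] . \]
This is the usual obstruction to lifting $\xi$ through that extension, which
gives (1).

The morphism $\LL_{R_n / R} \to \LL_{R_m / R}$ is obtained, by base change and
shift, from the map $(t^n) / (t^{2n}) \to (t^m) / (t^{2m})$. In terms of our
generators it is $t^{n-m} \cdot p$. So (2) follows from the functoriality of the
cotangent complex.
\end{proof}

We also use the following form of Artin approximation, which is a consequence of
Popescu's theorem.

\begin{thm}[{\cite[Tag 0AH5]{SP}}] \label{thm:artin}
Let $(A, \fa)$ be the henselization of a finitely generated ring along an ideal,
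and let $\wh{A}$ be its completion. Given finitely many polynomial equations
over $A$, a solution in $\wh{A}$, and an integer $N$, there is a solution in $A$
congruent to the given one modulo $\fa^N$.
\end{thm}

\section{Koszul Algebras and Weak Proregularity} \label{sec:koszul}

Throughout this section $A$ is a $\La$-algebra, $a_i$ is the image of $t_i$, and
$\fa := \ft A$. We write $\ba^n := (a_1^n, \ldots, a_r^n)$, so that
$\fa^{rn} \subset (\ba^n) \subset \fa^n$.

For a sequence of positive integers $\nu = (\nu_1, \ldots, \nu_r)$, the {\em
Koszul algebra} of level $\nu$ is the animated $A$-algebra
\[ \K_{\nu}(A) := A \otl_{\La} \La / (t_1^{\nu_1}, \ldots, t_r^{\nu_r}) . \]
Its underlying complex is the Koszul complex of
$(a_1^{\nu_1}, \ldots, a_r^{\nu_r})$. In particular it is $r$-truncated. When
$\nu = (n, \ldots, n)$ we write $\K_n(A)$; thus $\pi_0(\K_n(A)) = A / (\ba^n)$.
For $n \geq m$ there is a transition morphism $\K_n(A) \to \K_m(A)$. On Koszul
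complexes it multiplies the $i$-th exterior generator by $a_i^{n-m}$.

\begin{dfn} \label{dfn:wpr}
The ideal $\fa$ is {\em weakly proregular} if for all $i, m \geq 1$ there is
$n \geq m$ such that $\pi_i(\K_n(A)) \to \pi_i(\K_m(A))$ is zero.
\end{dfn}

This condition does not depend on the chosen generators of $\fa$, and it holds
whenever $A$ is noetherian; see \cite{Sc} or \cite{PSY}.

The next lemma promotes the condition from homology groups to rings. Arguments
of this kind are familiar in derived formal geometry; cf.\ \cite{Bh}.

\begin{lem} \label{lem:factor}
Assume $\fa$ is weakly proregular, and let $m \geq 1$. For all sufficiently
large $n$, the transition morphism factors up to homotopy as
\[ \K_n(A) \to A / (\ba^n) \to \K_m(A) \]
in animated $A$-algebras.
\end{lem}

\begin{proof}
We show, by descending induction on $i$, that $\K_n(A) \to \K_m(A)$ factors
through the truncation $\tau_{\leq i} \K_n(A)$ for some $n$, and hence for all
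larger $n$. For $i = r$ take $n = m$. The case $i = 0$ is the lemma.

Suppose the claim holds for some $i \geq 1$ and some $n$. Choose $n' \geq n$ such
that $\pi_i(\K_{n'}(A)) \to \pi_i(\K_n(A))$ is zero, and put $S := \K_{n'}(A)$.
Form an animated $S$-algebra $S'$ by attaching cells of dimension $i + 1$ that
kill all elements of $\pi_i(S)$. Then $\pi_i(S') = 0$, and $\pi_j(S') = \pi_j(S)$
for $j < i$. Therefore $\tau_{\leq i} S' \simeq \tau_{\leq i-1} S$ as
$S$-algebras.

The morphism $S \to \tau_{\leq i} \K_n(A)$ is zero on $\pi_i$, so it extends to
$S'$. Its target is $i$-truncated, so it factors through
$\tau_{\leq i} S' \simeq \tau_{\leq i-1} S$. Composing with
$\tau_{\leq i} \K_n(A) \to \K_m(A)$ proves the claim for $i - 1$.
\end{proof}

\begin{dfn}
A homomorphism of $\La$-algebras $A \to A'$ is a {\em Koszul equivalence} if
$\K_1(A) \to \K_1(A')$ is an equivalence.
\end{dfn}

In this case $\K_n(A) \to \K_n(A')$ is an equivalence for every $n$, because the
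$\La$-module $\La / (t_1^n, \ldots, t_r^n)$ has a finite filtration with
quotients $\La / \ft$. Hence $A / \fa^n \cong A' / \fa^n A'$ for every $n$. Any
flat homomorphism with $A / \fa \cong A' / \fa A'$ is a Koszul equivalence. A
second source of examples is the following known fact; cf.\ \cite{Ye}.

\begin{prop} \label{prop:completion}
If $\fa$ is weakly proregular, then the completion $A \to \wh{A}$ is a Koszul
equivalence, and $\wh{A}$ is henselian.
\end{prop}

\begin{proof}
We use three results of \cite{PSY} on weakly proregular ideals. The derived
torsion functor $\mathrm{R} \Gamma_{\fa}$ is $T \ot_A -$, where $T$ is the
telescope complex. It fixes every complex with $\fa$-torsion homology. And it
sends the map from a complex to its derived completion, in particular the map
$A \to \wh{A}$, to an isomorphism.

Let $Q$ be the cone of $A \to \wh{A}$. Then $T \ot_A Q$ is acyclic, so
\[ \K_1(A) \otl_A Q \cong \K_1(A) \otl_A T \otl_A Q = 0 . \]
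Since $\fa$ is finitely generated, $\wh{A}$ is $\fa \wh{A}$-adically complete,
and therefore henselian.
\end{proof}

Weak proregularity is a property of the ideal as a whole. The next example shows
that it need not be visible on any individual generator.

\begin{exa} \label{exa:unbounded}
Let $(P, \fm)$ be the henselization of $k[x, y]$ at the origin, where $k$ is a
field. For nonzero $f \in \fm$, let $M_f$ be the image of $P[x/y]$ in
$P[y^{-1}] / (f)$, and let $M'_f$ be the image of $P[y/x]$ in $P[x^{-1}] / (f)$.
Put $M := \bigoplus_f (M_f \oplus M'_f)$, and let $A := P \oplus M$, with
$M^2 = 0$. The ring $A$ is henselian along $\fa := (x, y) A$.

On $M_f$ the element $y$ is a non-zero-divisor, and $x$ is a multiple of $y$. So
the Koszul homology of $(x^n, y^n)$ on $M_f$ is zero in degree $2$, and is
$M_f / y^n M_f$ in degree $1$. The transition map from level $2n$ to level $n$ is
multiplication by $x^n$, which is zero. The same holds for $M'_f$ by symmetry.
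Hence $\fa$ is weakly proregular.

Now let $f \in \fm$ be nonzero. It is not invertible in both $P[x^{-1}]$ and
$P[y^{-1}]$. So in one of $M_{f^n}$ and $M'_{f^n}$ the element $1$ is killed by
$f^n$ but not by $f^{n-1}$. Thus {\em every} element of $\fa$ that is not
nilpotent has unbounded torsion in $A$.
\end{exa}

\section{A Hensel Lemma for Koszul Algebras} \label{sec:hensel}

Our goal here is Theorem \ref{thm:hensel}. We fix a morphism $C \to D$ between
animated $\La$-algebras of finite type, which is smooth outside $\ft$. The
functor $X$ is as in (\ref{eqn:X}). If $\xi$ belongs to $X(A)$, or to
$X(\K_{\nu}(A))$ with all $\nu_i \geq m$, then $\xi|_m$ denotes its image in
$X(\K_m(A))$.

\begin{lem} \label{lem:kill}
There is an integer $c \geq 1$ such that each of $t_1^c, \ldots, t_r^c$
annihilates $\Ext^1_D(\LL_{D/C}, M)$, for every $D$-module $M$ whose homotopy
groups lie in degrees $0, \ldots, r$.
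\end{lem}

\begin{proof}
Let $F$ be the complex of Proposition \ref{prop:finite}(2). For a
$\pi_0(D)$-module $N$ we have
$\Ext^k_D(\LL_{D/C}, N) = \mathrm{H}^k(\Hom(F, N))$.

Fix $k \geq 1$, and put $N_k := \Coker(F_{k+1} \to F_k)$. The projection
$F_k \to N_k$ is a cocycle; let $u_k$ be its class. Any cocycle $F_k \to N$
factors through $N_k$. So every element of $\mathrm{H}^k(\Hom(F, N))$ is the
image of $u_k$ under a homomorphism $N_k \to N$.

By smoothness, $F[t_i^{-1}]$ is a resolution of a projective module. Since the
terms of $F$ are finite free, it follows that
$\mathrm{H}^k(\Hom(F, N_k))[t_i^{-1}] = 0$. Choose $c_k \geq 1$ with
$t_i^{c_k} u_k = 0$ for all $i$. Then $t_i^{c_k}$ annihilates
$\Ext^k_D(\LL_{D/C}, N)$ for every $N$.

The Postnikov tower of $M$ gives $\Ext^1_D(\LL_{D/C}, M)$ a filtration whose
graded pieces are subquotients of $\Ext^{j+1}_D(\LL_{D/C}, \pi_j(M))$, for
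$0 \leq j \leq r$. So we can take $c := c_1 + \cdots + c_{r+1}$.
\end{proof}

We keep this number $c$ for the rest of the section.

\begin{lem} \label{lem:newton}
Let $A$ be any $C$-algebra, let $n > 2c$, and put $m := n - c$. For every
$\xi \in X(\K_n(A))$ there is $\xi' \in X(\K_{2m}(A))$ such that
$\xi'|_m = \xi|_m$.
\end{lem}

\begin{proof}
For $0 \leq i \leq r$ let $\nu(i) := (2m, \ldots, 2m, n, \ldots, n)$, where the
first $i$ entries are $2m$. We construct $\xi_i \in X(\K_{\nu(i)}(A))$ with
$\xi_i|_m = \xi|_m$, starting from $\xi_0 := \xi$. Then $\xi' := \xi_r$ will do.

Suppose $\xi_{i-1}$ is given. We apply Lemma \ref{lem:obstruction} with
$t := t_i$ and
\[ R := A \otl_{\La} \La / (t_1^{2m}, \ldots, t_{i-1}^{2m},
t_{i+1}^n, \ldots, t_r^n) . \]
Here $R_n = \K_{\nu(i-1)}(A)$ and $R_{2m} = \K_{\nu(i)}(A)$. The morphisms from
these two rings to $\K_m(A)$ factor through $R_m$, which is also a Koszul
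algebra, and so is $r$-truncated.

Let $p : R_n \to R_m$ be the projection. By Lemmas \ref{lem:obstruction}(2) and
\ref{lem:kill},
\[ o(p \circ \xi_{i-1}) = t_i^c \cdot p_*(o(\xi_{i-1})) = 0 \]
in $\Ext^1_D(\LL_{D/C}, R_m)$. Hence $p \circ \xi_{i-1}$ lifts to an element
$\xi_i \in X(R_{2m})$. It satisfies $\xi_i|_m = \xi_{i-1}|_m$.
\end{proof}

\begin{thm}[Hensel Lemma] \label{thm:hensel}
Let $A$ be a henselian $C$-algebra, and let $n > 2c$. For every
$\xi \in X(\K_n(A))$ there is $\sigma \in X(A)$ such that
$\sigma|_{n-c} = \xi|_{n-c}$.
\end{thm}

\begin{proof}
Step 1. The animated ring $\K_n(A)$ is the filtered colimit of the $r$-truncated
rings $\K_n(A_0)$, where $A_0$ runs over the finitely generated $C$-subalgebras
of $A$. By Proposition \ref{prop:finite}(1), $\xi$ comes from $X(\K_n(A_0))$ for
some $A_0$. As $A$ is henselian, the inclusion $A_0 \to A$ factors through the
henselization of $(A_0, \ft A_0)$. It is enough to prove the theorem for that
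henselization. So we may assume that $A$ is as in Theorem \ref{thm:artin}. In
particular $A$ is noetherian, and $\fa$ is weakly proregular.

\medskip \noindent
Step 2. Define $n_0 := n$, $m_k := n_k - c$ and $n_{k+1} := 2 m_k$. Since
$n > 2c$, both sequences are strictly increasing. Starting from $\xi_0 := \xi$,
Lemma \ref{lem:newton} produces elements $\xi_k \in X(\K_{n_k}(A))$ with
$\xi_{k+1}|_{m_k} = \xi_k|_{m_k}$. In particular
\begin{equation} \label{eqn:stable}
\xi_k|_{m_0} = \xi|_{m_0} \quad \text{for all } k .
\end{equation}
Let $\bar{\xi}_k \in X(A / (\ba^{m_k}))$ be the image of $\xi_k$. These are
compatible ring homomorphisms, so they define an element
$\hat{\sigma} \in X(\wh{A})$.

\medskip \noindent
Step 3. By Lemma \ref{lem:factor} there is $k$ such that
$\K_{m_k}(A) \to \K_{m_0}(A)$ factors through $A / (\ba^{m_k})$. By Theorem
\ref{thm:artin} there is $\sigma \in X(A)$ that is congruent to $\hat{\sigma}$
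modulo $(\ba^{m_k})$. The elements $\sigma|_{m_k}$ and $\xi_k|_{m_k}$ have the
same image in $X(A / (\ba^{m_k}))$, and hence the same image in
$X(\K_{m_0}(A))$. Together with (\ref{eqn:stable}) this gives
$\sigma|_{m_0} = \xi|_{m_0}$.
\end{proof}

\begin{cor} \label{cor:image}
Let $A$ be a henselian $C$-algebra, let $m \geq 1$, and let
$n \geq \max(m + c, 2c + 1)$. Then $X(A)$ and $X(\K_n(A))$ have the same image in
$X(A / \fa^m)$.
\end{cor}

\begin{proof}
The homomorphism $A \to A / \fa^m$ factors through $\K_n(A) \to \K_{n-c}(A)$.
Now use the theorem.
\end{proof}

Thus, over any henselian pair with finitely generated ideal, a single Koszul
algebra detects whether a solution modulo $\fa^m$ lifts to $A$.

\section{The Approximation Theorem} \label{sec:approx}

We now return to ordinary quotient rings. As before, $A$ is a $\La$-algebra and
$\fa = \ft A$.

\begin{thm}[Approximation] \label{thm:approx}
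The following conditions on $(A, \fa)$ are equivalent\textup{:}
\begin{enumerate}
\rmitem{i} The pair $(A, \fa)$ is henselian, and $\fa$ is weakly proregular.

\rmitem{ii} Let $C \to D$ be a homomorphism of finitely generated $\La$-algebras
that is smooth outside $\ft$, and let $m \geq 1$. Then there is $n \geq m$ such
that, for every $\La$-algebra homomorphism $C \to A$, every $C$-algebra
homomorphism $D \to A / \fa^n$ agrees modulo $\fa^m$ with a $C$-algebra
homomorphism $D \to A$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $c$ be the constant of Lemma \ref{lem:kill}, and put
$l := \max(m + c, 2c + 1)$. By Lemma \ref{lem:factor} there are $l' \geq l$ and a
morphism of animated $A$-algebras $A / (\ba^{l'}) \to \K_l(A)$. Take $n := r l'$.
No homomorphism $C \to A$ was involved in this choice. We have morphisms of
animated $A$-algebras
\[ A / \fa^n \to A / (\ba^{l'}) \to \K_l(A) \to A / \fa^m , \]
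and their composite is necessarily the projection. So, for any $C \to A$, the
image of $X(A / \fa^n)$ in $X(A / \fa^m)$ is contained in the image of
$X(\K_l(A))$. By Corollary \ref{cor:image} the latter is the image of $X(A)$.

\medskip \noindent
(ii) $\Rightarrow$ (i). Let $B$ be an \'etale $A$-algebra, with an $A$-algebra
homomorphism $B \to A / \fa$. Write $B = A \ot_C D$, where $C \subset A$ is a
finitely generated $\La$-subalgebra and $C \to D$ is \'etale. The given
homomorphism lifts to $A / \fa^n$ for every $n$. By (ii), with $m = 1$, it lifts
to $A$. This property characterizes henselian pairs \cite[Tag 09XI]{SP}.

Next fix $1 \leq i \leq r$ and $j \geq 1$. Let $(K, \mathrm{d})$ be the Koszul
complex of $(t_1^j, \ldots, t_r^j)$ over $\La$. Let $C$ and $D$ be the finitely
generated $\La$-algebras that represent the functors
\[ S \mapsto \{ z \in K_i \ot_{\La} S \mid \mathrm{d} z = 0 \}
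\quad \text{and} \quad S \mapsto K_{i+1} \ot_{\La} S \]
respectively. The map $w \mapsto \mathrm{d} w$ defines a homomorphism $C \to D$.
After inverting any one of the variables, $K$ becomes split exact, and
$\Spec D \to \Spec C$ becomes a linear surjection of vector bundles. So $C \to D$
is smooth outside $\ft$. Let $n$ be given by (ii), for $m = 1$.

Consider a cycle $z \in K_i \ot_{\La} A$ whose coordinates lie in $\fa^n$. It
defines a homomorphism $C \to A$, and $w = 0$ solves the equation
$\mathrm{d} w = z$ modulo $\fa^n$. By (ii) the equation has a solution over $A$,
so $z$ is a boundary. Since $i \geq 1$, the transition map from level $j + n$ to
level $j$ sends every $i$-cycle to a cycle with coordinates in $\fa^n$. Therefore
$\pi_i(\K_{j+n}(A)) \to \pi_i(\K_j(A))$ is zero.
\end{proof}

As in Elkik's theorem, smoothness is only needed along the approximate solution.

\begin{cor} \label{cor:equations}
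Assume $(A, \fa)$ is henselian and $\fa$ is weakly proregular. Let
$B = A[x_1, \ldots, x_N] / (f_1, \ldots, f_q)$, and let $g_1, \ldots, g_s$ be
polynomials such that each $B[g_j^{-1}]$ is smooth over $A$. Given $h, m \geq 1$
there is $n$ with this property\textup{:} if $b \in A^N$ satisfies
\[ f_1(b), \ldots, f_q(b) \in \fa^n \quad \text{and} \quad
\fa^h \subset (g_1(b), \ldots, g_s(b)) , \]
then there is $b' \in A^N$, congruent to $b$ modulo $\fa^m$, with
$f_1(b') = \cdots = f_q(b') = 0$.
\end{cor}

\begin{proof}
Introduce variables $z_{ij}$, and put
\begin{equation} \label{eqn:z}
B' := B[z_{ij}] \big/
\bigl( a_i^h - \textstyle\sum_j z_{ij} g_j \bigr)_{1 \leq i \leq r} .
\end{equation}
The $g_j$ generate the unit ideal in each $B'[a_i^{-1}]$, and $B'[g_j^{-1}]$ is a
polynomial ring over $B[g_j^{-1}]$. So $A \to B'$ is smooth outside $\ft$. By
\cite[Sections 8 and 17.7]{EGA} we have $B' = A \ot_C D$, with $C \to D$ as in
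Theorem \ref{thm:approx}(ii). Take the number $n$ given there. A point $b$ as in
the statement extends to a homomorphism $B' \to A / \fa^n$, and the theorem
applies.
\end{proof}

\begin{rem} \label{rem:history}
We compare these results with earlier ones.

For noetherian $A$, Corollary \ref{cor:equations} is due to Elkik
\cite[Th\'eor\`eme 2]{El}. Her constants are sharper: the loss of precision is
bounded, and it depends only on $(A, \fa)$ and on the power of $\fa$ contained in
a Jacobian ideal. We make no such claim. Our number $n$ depends on $C \to D$, on
$m$, and on the rate at which the Koszul homology of $A$ dies. Note also that we
use the noetherian theory, through Theorem \ref{thm:artin}. The idea of a Newton
iteration with a fixed loss of precision goes back to Tougeron and Elkik. Its
formulation by annihilators of $\Ext^1$ of the cotangent complex is in
\cite[Section 5.4]{GR}.

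The non-noetherian results of \cite{GR} and \cite{BC} mostly concern topologies
defined by the ideals $t^n I$, for a single element $t$. Since $I$ can be any
ideal, they are not special cases of ours. For several generators, the remark
following \cite[Theorem 2.2.19]{BC} gives approximation of formal solutions under
additional assumptions. The completion of $A$ should agree with the iterated
completion along $a_1, \ldots, a_r$; and for each $i < r$ the iterated completion
along $a_1, \ldots, a_i$ should be henselian along $a_{i+1}$, with bounded
$a_{i+1}$-power torsion. In Example \ref{exa:unbounded} the torsion assumption
fails for every choice of generators, while Theorem \ref{thm:approx} applies.

Theorem \ref{thm:approx} also shows that the failure of weak proregularity in the
counterexamples of \cite{Na} could not have been avoided. In the converse
direction, it matters that (ii) is about approximate solutions, uniformly in the
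coefficients. Mere approximation of solutions in $\wh{A}$ holds trivially for
every complete ring.
\end{rem}

\section{Modules and Torsors} \label{sec:torsors}

For a $\La$-algebra $S$ we write $U(S) := \Spec S - \mathrm{V}(\ft S)$. This is a
quasi-compact, quasi-affine scheme. Weak proregularity is not assumed in this
section, except in Corollary \ref{cor:completion}. We begin with three lemmas.

\begin{lem} \label{lem:shrink}
Let $\sigma : S \to S'$ be a homomorphism of $\La$-algebras that sends $U(S')$
into an open set $W \subset \Spec S$. Then $\sigma$ factors through a finitely
presented $S$-algebra $D$ such that $U(D) \to \Spec S$ is smooth, with image
in $W$.
\end{lem}

\begin{proof}
Choose $g_1, \ldots, g_s \in S$ whose non-vanishing loci lie in $W$ and cover the
image of $U(S')$. For some $h$, the ideal of $S'$ generated by the $\sigma(g_j)$
contains all $t_i^h$. So $\sigma$ extends to
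$D := S[z_{ij}] / (t_i^h - \sum_j z_{ij} g_j)_i$. As in (\ref{eqn:z}), $U(D)$ is
covered by the non-vanishing loci of the $g_j$, and $D[g_j^{-1}]$ is a polynomial
ring over $S[g_j^{-1}]$.
\end{proof}

\begin{lem} \label{lem:model}
Let $C$ be a finitely generated $\La$-algebra, and let $W$ be a quasi-affine
scheme that is smooth over $U(C)$. Let $S'$ be a $C$-algebra, and let
$w : U(S') \to W$ be a $C$-morphism. Then there is a factorization
$C \to D \to S'$, where $D$ is finitely generated and $C \to D$ is smooth outside
$\ft$, such that $w$ factors as $U(S') \to U(D) \to W$.
\end{lem}

\begin{proof}
Embed $W$ as an open subscheme of $\Spec S_0$, where $S_0$ is a $C$-algebra with
finitely many generators $s_k$. The homomorphism
$S' \to \Gamma(U(S'), \mathcal{O})$ becomes bijective after inverting any $t_i$.
So there are $e \geq 1$ and elements $b_{ik} \in S'$ that restrict to
$t_i^e \, w^*(s_k)$ on $U(S')$.

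Let $Q$ be the kernel of the homomorphism $C[y_{ik}] \to S_0$,
$y_{ik} \mapsto t_i^e s_k$. The homomorphism $C[y_{ik}] \to S'$,
$y_{ik} \mapsto b_{ik}$, sends $Q$ to elements that vanish on $U(S')$. As $Q$ is
finitely generated, it sends $\ft^{e'} Q$ to zero for some $e'$. Put
$S := C[y_{ik}] / \ft^{e'} Q$. Then $S \to S_0$ becomes bijective after inverting
any $t_i$. Hence $W$ is an open subscheme of $U(S_0) = U(S)$, and $S \to S'$
induces $w$. Now apply Lemma \ref{lem:shrink}.
\end{proof}

The third lemma will show that nearby points carry isomorphic objects.

\begin{lem} \label{lem:nearby}
Let $C \to D$ and $D \ot_C D \to E$ be homomorphisms of finitely generated
$\La$-algebras, both smooth outside $\ft$. Assume that the multiplication
$D \ot_C D \to D$ extends to $E$. Then there is $n$ with this
property\textup{:} if $A'$ is a henselian $C$-algebra, and
$\sigma_1, \sigma_2 : D \to A'$ are $C$-algebra homomorphisms with
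$\sigma_1|_n = \sigma_2|_n$, then $(\sigma_1, \sigma_2) : D \ot_C D \to A'$
extends to $E$.
\end{lem}

\begin{proof}
The animated ring $C_2 := D \otl_C D$ is of finite type. It agrees with
$D \ot_C D$ after inverting any $t_i$, by flatness. So $C_2 \to E$ is smooth
outside $\ft$. Let $c$ be its constant from Lemma \ref{lem:kill}, and take
$n := 2c + 1$.

View $A'$ as a $C_2$-algebra through $(\sigma_1, \sigma_2)$. Since
$\sigma_1|_n = \sigma_2|_n$, and $C_2$ is a coproduct, the structure morphism
$C_2 \to \K_n(A')$ is homotopic to the morphism given by $(\sigma_1, \sigma_1)$.
The latter factors through the multiplication $C_2 \to D$, and hence through $E$.
We obtain a morphism of animated $C_2$-algebras $E \to \K_n(A')$. By Theorem
\ref{thm:hensel} there is a morphism of $C_2$-algebras $E \to A'$.
\end{proof}

{\em From here through Corollary \textup{\ref{cor:brauer}}, $A \to A'$ is a
Koszul equivalence between henselian $\La$-algebras.}

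\begin{prop} \label{prop:dense}
\begin{enumerate}
\item Let $C \to D$ be a homomorphism of finitely generated $\La$-algebras that
is smooth outside $\ft$, and let $C \to A$ be a $\La$-algebra homomorphism. For
every $\sigma' \in X(A')$ and every $n$ there is $\sigma \in X(A)$ whose image in
$X(\K_n(A'))$ is $\sigma'|_n$.

\item Let $B$ be a finitely presented $A$-algebra. Let $\sigma' : B \to A'$ be an
$A$-algebra homomorphism that sends $U(A')$ into the smooth locus of $B$ over
$A$. For every $n$ there is an $A$-algebra homomorphism $B \to A$ congruent to
$\sigma'$ modulo $\fa^n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $l := \max(n + c, 2c + 1)$. Regard $\sigma'|_l$ as an element of
$X(\K_l(A)) \cong X(\K_l(A'))$, and apply Theorem \ref{thm:hensel}.

\medskip \noindent
(2) By Lemma \ref{lem:shrink} we may assume that $A \to B$ is smooth outside
$\ft$. Then $B = A \ot_C D$, with $C \to D$ as in (1).
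\end{proof}

\begin{thm} \label{thm:modules}
The functor $A' \ot_A -$ induces a bijection from the isomorphism classes of
finitely presented $A$-modules that are locally free of rank $d$ on $U(A)$, to
the corresponding set for $A'$.
\end{thm}

\begin{proof}
Step 1. Let $\phi_1$ and $\phi_2$ be matrices over a ring $S$. Let
$E(\phi_1, \phi_2)$ be the finitely presented $S$-algebra that classifies tuples
of matrices $(g, g', h, h', k, k')$, of the appropriate sizes, such that
\[ g \phi_1 = \phi_2 h , \quad g' \phi_2 = \phi_1 h' , \quad
g' g = 1 + \phi_1 k , \quad g g' = 1 + \phi_2 k' . \]
It has a point in an $S$-algebra exactly when $\Coker \phi_1$ and $\Coker \phi_2$
become isomorphic over that algebra.

If both cokernels are projective, then $E(\phi_1, \phi_2)$ is smooth over $S$.
Indeed, the images and kernels of the $\phi_i$ are then direct summands, so a
point lifts through a square-zero extension as follows. First lift the induced
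isomorphism of cokernels. Then lift $g$ and $g'$ so that they induce this
isomorphism and its inverse. Finally lift $h, h', k, k'$.

\medskip \noindent
Step 2. Let $M_1$ and $M_2$ be $A$-modules of the given kind, with presentation
matrices $\phi_1$ and $\phi_2$. Suppose they become isomorphic over $A'$. The
$A$-algebra $E(\phi_1, \phi_2)$ is smooth outside $\ft$, and has a point in $A'$.
By Proposition \ref{prop:dense}(2) it has a point in $A$. So $M_1 \cong M_2$.

\medskip \noindent
Step 3. Let $M'$ be an $A'$-module of the given kind. Present it by a
$q \times p$ matrix $\phi'$, with $q \geq d$. Let $Y$ be a $q \times p$ matrix of
variables, and let $J \subset \La[Y]$ be the ideal of its minors of size
$q - d + 1$. The corresponding minors of $\phi'$ vanish on $U(A')$. So for some
$e$ the matrix $\phi'$ defines a homomorphism $\La[Y] / \ft^e J \to A'$. It sends
$U(A')$ into the open subset of $U(\La[Y] / \ft^e J)$ where $Y$ has rank exactly
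$q - d$. This open set is smooth over $\La$, and $\Coker Y$ is locally free of
rank $d$ on it.

By Lemma \ref{lem:shrink} we get a finitely generated $\La$-algebra $D$, smooth
outside $\ft$; a matrix $\phi$ over $D$, whose cokernel is locally free of rank
$d$ on $U(D)$; and a homomorphism $\sigma' : D \to A'$ with
$\sigma'(\phi) = \phi'$. By Step 1, the algebra
$E := E(\phi \ot 1, 1 \ot \phi)$ satisfies the hypotheses of Lemma
\ref{lem:nearby}, with $C = \La$. Let $n$ be the number given there, and choose
$\sigma : D \to A$ as in Proposition \ref{prop:dense}(1). The module
$M := \Coker \sigma(\phi)$ is locally free of rank $d$ on $U(A)$, and Lemma
\ref{lem:nearby} says that $A' \ot_A M \cong M'$.
\end{proof}

\begin{thm} \label{thm:torsors}
Let $G \subset \GL_{d, U(A)}$ be a closed subgroup scheme, smooth over $U(A)$,
such that the fppf quotient $\GL_d / G$ is a quasi-affine scheme. Then the map
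\[ \mathrm{H}^1(U(A), G) \to \mathrm{H}^1(U(A'), G) \]
is bijective.
\end{thm}

\begin{proof}
We use repeatedly that a smooth quasi-affine scheme over $U(A)$, together with
$G$ and a $G$-torsor on it, descends with these properties to $U(C)$, for some
finitely generated $\La$-subalgebra $C \subset A$. See
\cite[Sections 8 and 17.7]{EGA}.

\medskip \noindent
Step 1. Let $T_1$ and $T_2$ be torsors on $U(A)$ that become isomorphic on
$U(A')$. The scheme $\opn{Isom}(T_1, T_2)$ is smooth and affine over $U(A)$.
Descend it to a scheme $W$ over $U(C)$. Lemma \ref{lem:model} gives
$C \to D \to A'$ and $U(D) \to W$. By Proposition \ref{prop:dense}(1) there is a
$C$-algebra homomorphism $D \to A$. The resulting morphism $U(A) \to W$ is an
isomorphism $T_1 \cong T_2$.

\medskip \noindent
Step 2. Let $T'$ be a torsor on $U(A')$, and let $V'$ be the associated vector
bundle of rank $d$. Since $U(A')$ is quasi-affine, $V'$ is the cokernel of a
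$q \times p$ matrix of functions on $U(A')$. Let $Z$ be the $U(A)$-scheme of
$q \times p$ matrices whose cokernel is locally free of rank $d$. It is smooth
and quasi-affine. Let $\opn{Fr} \to Z$ be the frame bundle of the universal
cokernel, and put $W := \opn{Fr} / G$.

Zariski locally on $Z$, the scheme $W$ is a product with $\GL_d / G$. So $W$ is
quasi-affine and smooth over $U(A)$. The torsor $T'$ is a reduction to $G$ of the
frame bundle of $V'$. Therefore it is the pullback of the $G$-torsor
$\opn{Fr} \to W$ along a morphism $U(A') \to W$.

Descend to some $C \subset A$, and apply Lemma \ref{lem:model}. We get $C \to D$
smooth outside $\ft$, a $G$-torsor $T$ on $U(D)$, and a homomorphism
$\sigma' : D \to A'$ such that $\sigma'^*(T) \cong T'$.

\medskip \noindent
Step 3. The scheme $W_2 := \opn{Isom}(\mathrm{pr}_1^* T, \mathrm{pr}_2^* T)$ is
smooth and affine over $U(D \ot_C D)$. The identity of $T$ is a morphism
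$U(D) \to W_2$ over the diagonal. By Lemma \ref{lem:model} there is a
factorization $D \ot_C D \to E \to D$ as in Lemma \ref{lem:nearby}, together with
a morphism $U(E) \to W_2$. Let $n$ be the number given by Lemma \ref{lem:nearby},
and choose $\sigma : D \to A$ as in Proposition \ref{prop:dense}(1). Then
$(\sigma, \sigma') : D \ot_C D \to A'$ extends to $E$. So the torsor
$\sigma^*(T)$ on $U(A)$ becomes isomorphic to $T'$ on $U(A')$.
\end{proof}

The hypothesis on $G$ holds for finite constant groups, and for all reductive
closed subgroups of $\GL_d$. In these cases $\GL_d / G$ is affine over the base
\cite[Section 9]{Al}.

\begin{cor} \label{cor:brauer}
The homomorphisms $\opn{Pic} U(A) \to \opn{Pic} U(A')$ and
$\opn{Br} U(A) \to \opn{Br} U(A')$ are bijective. Here $\opn{Br}$ is the group
of classes of Azumaya algebras.
\end{cor}

\begin{proof}
For the Picard group take $G = \GL_1$. On a quasi-compact scheme every Brauer
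class contains an algebra of some constant degree $d$. So the case
$G = \mathrm{PGL}_d$ gives surjectivity for Brauer groups. Suppose an algebra of
degree $d$ on $U(A)$ becomes isomorphic to $\mathcal{E}nd(V')$ on $U(A')$. By the
case $G = \GL_d$, the bundle $V'$ comes from a bundle $V$ on $U(A)$. By
injectivity for $\mathrm{PGL}_d$, our algebra is $\mathcal{E}nd(V)$.
\end{proof}

\begin{cor} \label{cor:completion}
If $(A, \fa)$ is henselian and $\fa$ is weakly proregular, then Proposition
\textup{\ref{prop:dense}}, Theorems \textup{\ref{thm:modules}} and
\textup{\ref{thm:torsors}}, and Corollary \textup{\ref{cor:brauer}} hold with
$A' = \wh{A}$.
\end{cor}

\begin{proof}
Use Proposition \ref{prop:completion}.
\end{proof}

Weak proregularity cannot be dropped here, even for line bundles.

\begin{exa} \label{exa:pic}
Let $P := k[[x, y, z]]$, with maximal ideal $\fm$, and let $M := P[z^{-1}] / P$.
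Put $A := P \oplus M$, with $M^2 = 0$, and $\fa := (x, y, z) A$. The pair
$(A, \fa)$ is henselian. Since $z M = M$, we have $\wh{A} = P$. The sheaf of units
of $U(A)$ is the product of the sheaf of units of $U(P)$ and the sheaf
$\widetilde{M}$. So the kernel of $\opn{Pic} U(A) \to \opn{Pic} U(\wh{A})$ is
\[ \mathrm{H}^1(U(P), \widetilde{M}) \cong \mathrm{H}^2_{\fm}(M) \cong
\mathrm{H}^3_{\fm}(P) \neq 0 . \]
\end{exa}

\begin{rem}
When $A$ is noetherian and $A' = \wh{A}$, Theorem \ref{thm:modules} is in
\cite{El}, and the plan of approximating a presentation matrix comes from there.
Results on torsors and Brauer groups, for noetherian rings and for principal
ideals, are in \cite{GR} and \cite{BC}; the noetherian statement on Brauer groups
had been announced by Gabber. Koszul equivalences appear as a hypothesis in the
formal glueing results of \cite{Bh}, and in the excision theorem of \cite{CS} for
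flat cohomology of finite commutative group schemes.
\end{rem}

\section{Algebraic Stacks} \label{sec:stacks}

It remains to remove the affineness assumption from Theorem \ref{thm:hensel}. Let
$C$ be a finitely generated $\La$-algebra. Let $X$ be an algebraic stack of
finite type over $C$, with quasi-affine diagonal, that is smooth over $U(C)$. We
regard $X$ as a derived stack, and $X(R)$ now denotes the set of equivalence
classes of its points in an animated $C$-algebra $R$.

We rely on three known facts. For the first two see \cite[Sections 5 and 7]{Lu}
and \cite{TV}. The third is \cite[Corollary 1.5]{HR}; see also \cite{BH}.
\begin{enumerate}
\rmitem{a} The functor $X$ commutes with filtered colimits of $r$-truncated
animated $C$-algebras.

\rmitem{b} The cotangent complex $\LL_{X/C}$ is almost perfect. A point
$\xi \in X(R)$ lifts through the square-zero extension classified by
$\LL_{R/C} \to M[1]$, with $M$ connective, exactly when the composite
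$\xi^* \LL_{X/C} \to \LL_{R/C} \to M[1]$ is zero.

\rmitem{c} If $A$ is a noetherian $C$-algebra, then every compatible system of
objects of $X$ over the rings $A / \fa^n$ comes from an object over $\wh{A}$.
\end{enumerate}

\begin{lem} \label{lem:kill2}
There is an integer $c \geq 1$ such that each of $t_1^c, \ldots, t_r^c$
annihilates $\Ext^1_R(\xi^* \LL_{X/C}, M)$, for every animated $C$-algebra $R$,
every $\xi \in X(R)$, and every $R$-module $M$ whose homotopy groups lie in
degrees $0, \ldots, r$.
\end{lem}

\begin{proof}
Choose a smooth surjection $\Spec D \to X$. Represent the pullback of $\LL_{X/C}$
by a complex $F$ of finite free $D$-modules with $F_j = 0$ for $j \ll 0$. By
smoothness, $F[t_i^{-1}]$ is equivalent to a complex of projective modules in
degrees $0$ and $-1$. The argument with the classes $u_k$, in the proof of Lemma
\ref{lem:kill}, therefore applies. For each $k \geq 1$ it gives $c_k \geq 1$ such
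that all $t_i^{c_k}$ annihilate $\mathrm{H}^k(\Hom_D(F, N))$, for all $D$-modules
$N$.

Suppose $R$ is an ordinary ring and $N$ is an ordinary $R$-module. There is a
faithfully flat $R$-algebra $R'$ over which $\xi$ lifts to $\Spec D$. Because
$\xi^* \LL_{X/C}$ is almost perfect,
\[ R' \ot_R \Ext^k_R(\xi^* \LL_{X/C}, N) \cong
\mathrm{H}^k(\Hom_D(F, R' \ot_R N)) . \]
So $t_i^{c_k}$ annihilates $\Ext^k_R(\xi^* \LL_{X/C}, N)$. In general we apply
this to the ring $\pi_0(R)$ and the modules $\pi_j(M)$. The Postnikov tower of
$M$ shows that $c := c_1 + \cdots + c_{r+1}$ works.
\end{proof}

\begin{thm} \label{thm:stack}
Let $c$ be as in Lemma \textup{\ref{lem:kill2}}, let $A$ be a henselian
$C$-algebra, and let $n > 2c$. For every $\xi \in X(\K_n(A))$ there is
$\sigma \in X(A)$ such that $\sigma|_{n-c} = \xi|_{n-c}$.
\end{thm}

\begin{proof}
In the notation of Lemma \ref{lem:obstruction}, attach to a point
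$\eta \in X(R_n)$ the composite
$\eta^* \LL_{X/C} \to \LL_{R_n / C} \to \LL_{R_n / R}$. By (b), this class has
the two properties listed in that lemma. So Lemma \ref{lem:newton} holds for $X$,
with Lemma \ref{lem:kill2} in place of Lemma \ref{lem:kill}.

We now follow the proof of Theorem \ref{thm:hensel}. By (a), Step 1 reduces us to
a ring $A$ as in Theorem \ref{thm:artin}. Step 2 gives points $\xi_k$ satisfying
(\ref{eqn:stable}), and objects $\bar{\xi}_k$ over $A / (\ba^{m_k})$, each
isomorphic to the restriction of the next. Choose such isomorphisms. By (c), the
resulting system comes from an object $\hat{\sigma}$ over $\wh{A}$.

Choose $k$ as in Step 3. By (a), $\hat{\sigma}$ is defined over a finitely
generated $A$-subalgebra $S \subset \wh{A}$. Theorem \ref{thm:artin} gives an
$A$-algebra homomorphism $S \to A$ that is congruent to the inclusion modulo
$(\ba^{m_k})$. Let $\sigma \in X(A)$ be the induced point. It agrees with $\xi_k$
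in $X(A / (\ba^{m_k}))$. Therefore $\sigma|_{m_0} = \xi_k|_{m_0} = \xi|_{m_0}$.
\end{proof}

\begin{cor}
Let $A$ be a henselian $\La$-algebra such that $\fa$ is weakly proregular, and
let $m \geq 1$. There is $n \geq m$ such that, for every $\La$-algebra
homomorphism $C \to A$, the sets $X(A)$ and $X(A / \fa^n)$ have the same image in
$X(A / \fa^m)$.
\end{cor}

\begin{proof}
Choose $l$ and $n$ as in the first part of the proof of Theorem
\ref{thm:approx}, using the constant $c$ of Lemma \ref{lem:kill2}. Then
$A / \fa^n \to A / \fa^m$ factors through $\K_l(A)$, and Theorem \ref{thm:stack}
applies.
\end{proof}

\end{document}
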